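\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hM}{\widehat{M}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Graph-associahedra and realization of cycles]{Graph-associahedra and realization of cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed oriented connected $n$-manifold is a \textit{URC-manifold} if its finite-fold coverings suffice to realize a non-zero multiple of every $n$-dimensional integral homology class of every space. In 2016 Gaifullin proved that the real moment-angle manifold over the graph-associahedron of any connected graph has this property. Hence so do the small covers of this polytope, or their orientation coverings. We give a short self-contained proof. The two constructions on which the original proof rests are replaced by two elementary steps: cutting every simplex of a cycle in half, and multiplying on the right in a finite group.
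\end{abstract}

\maketitle

\section{Introduction}

Steenrod asked which classes $z\in H_n(X;\Z)$ are continuous images of fundamental classes of closed oriented smooth manifolds. Thom~\cite{Tho54} showed that some classes are not, but that every class has a non-zero multiple which is. Gaifullin~\cite{Gai07} found a combinatorial proof of the latter fact. He then showed~\cite{Gai08} that the realizing manifolds can be taken among the coverings of one manifold glued from permutohedra, the Tomei manifold. This led him to the following notion~\cite{Gai13}.

\begin{defin}
A closed oriented connected manifold~$M^n$ is a \textit{URC-manifold} if every class $z\in H_n(X;\Z)$ of every space~$X$ has a multiple $kz$, $k\ne0$, of the form $f_*[\hM^n]$, where $\hM^n$ is a finite-fold covering of~$M^n$ and $f\colon\hM^n\to X$ is continuous.
\end{defin}

The covering carries the induced orientation. It may be disconnected, but see Remark~\ref{remark_connected}. Taking a closed oriented connected $n$-manifold for~$X$, we see that $X$ is \textit{virtually dominated} by~$M^n$, that is, receives a mapping of non-zero degree from a finite-fold covering of~$M^n$.

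The main theorem of~\cite{Gai16} says that the real moment-angle manifold over the graph-associahedron~$P_\Gamma$ is a URC-manifold for every connected graph~$\Gamma$. The purpose of this paper is to prove it more simply. We know of no earlier proof other than that of~\cite{Gai16}. We keep its outline: represent~$z$ by a cycle whose simplices are paired by involutions that commute as prescribed by~$\Gamma$, find such an involution for every facet of~$P_\Gamma$, and use the involutions to glue copies of~$P_\Gamma$. The difficulty lies in the first two steps, and we do both of them differently.

\begin{itemize}
\item In~\cite[Section~3]{Gai16} the first step requires a topological subdivision of the simplex. It is built by induction on dimension from joins of subdivided boundaries of cross-polytopes, and the induction has to control the position of codimension~$2$ simplices relative to the boundary. We observe instead that cutting all simplices in half moves one leaf of a tree, and that such moves lead from the path to any tree.
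\item In~\cite[Section~4]{Gai16}, as in~\cite{Gai08}, the second step uses a product of sets of involutions, one set for each facet, with an action twisted by conjugations. A version with a semi-direct product is given in~\cite{Gai13}. The commutation relations are then checked by computation. We instead add the involutions one at a time, each as a right multiplication on the orbits of a free action. The relations hold because left and right multiplications commute.
\end{itemize}

We also obtain the necessary degree~$1$ mapping of~$P_\Gamma$ onto the simplex from a formula and a linear homotopy, without triangulating~$P_\Gamma$. The final gluing is Gaifullin's, in the form given in~\cite{Gai08}. The operations we use are familiar elsewhere. Cutting a simplex in half reverses the doubling of a fundamental chamber across a wall, which is used for reflection groups~\cite{All06} and underlies the halving operation on regular polytopes~\cite[Section~7B]{McSc02}. Making an action free is the usual passage to a regular covering. Apart from basic homology theory and the basic properties of the manifolds of Section~\ref{subsection_rp}, the only result we quote is the description of the facets of~$P_\Gamma$.

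The paper is organized as follows. Section~\ref{section_defin} contains the definitions and the statement of the theorem. The two steps are carried out in Sections~\ref{section_subd} and~\ref{section_constr}, and the proof is completed in Section~\ref{section_proof}.

\section{Definitions and main result}\label{section_defin}

Throughout, $n\ge1$ and $V=\{0,\ldots,n\}$. Let $\Delta\subset\R^{n+1}$ be the standard simplex with vertices $e_0,\ldots,e_n$. For $S\subsetneq V$ we put
$$
D_S=\{x\in\Delta: x_i=0\text{ for all }i\in S\},
$$
and we write $D_i$ for the facet~$D_{\{i\}}$.

\subsection{Real moment-angle manifolds and small covers}\label{subsection_rp}
The following construction is due to Davis and Januszkiewicz~\cite{DaJa91}. Let $P$ be a simple $n$-polytope with facets $F_1,\ldots,F_m$, and let $a_1,\ldots,a_m$ be the standard basis of~$\Z_2^m$. The \textit{real moment-angle manifold}~$\CR_P$ is obtained from $P\times\Z_2^m$ by identifying $(x,g)$ with $(x,g+a_j)$ for all~$j$ and all $x\in F_j$. It is a closed connected smooth manifold. We orient it by giving $P\times\{g\}$ the orientation of~$P$ multiplied by~$(-1)^{|g|}$, where $|g|$ is the number of non-zero coordinates of~$g$. A \textit{small cover} of~$P$ is a quotient of~$\CR_P$ by a freely acting subgroup of~$\Z_2^m$ of rank $m-n$.

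\subsection{Graph-associahedra}
Let $\Gamma$ be a connected simple graph on the vertex set~$V$. Two subsets of~$V$ are \textit{separated} if they are disjoint and no edge joins them. They are \textit{compatible} if they are separated or one contains the other. Let $\CB(\Gamma)$ be the set of non-empty subsets of~$V$ that induce connected subgraphs, and put $\CB'(\Gamma)=\CB(\Gamma)\setminus\{V\}$. The \textit{graph-associahedron}~$P_\Gamma$, introduced by Carr and Devadoss~\cite{CaDe06}, can be defined as the Minkowski sum of the simplices $\operatorname{conv}\{e_i:i\in S\}$ over all $S\in\CB(\Gamma)$.

\begin{propos}[see \cite{FeSt05} and {\cite[Section~7]{Pos09}}]\label{propos_facets}
The polytope~$P_\Gamma$ is simple and $n$-dimensional. In the hyperplane $\sum_i x_i=|\CB(\Gamma)|$ it is given by inequalities
$$
\ell_S(x)=\sum_{i\in S}x_i-k_S\ge0,\qquad S\in\CB'(\Gamma),
$$
with certain constants~$k_S$. Its facets are the pairwise distinct sets $F_S=P_\Gamma\cap\{\ell_S=0\}$. If $F_S\cap F_T\ne\varnothing$, then $S$ and~$T$ are compatible.
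\end{propos}

Both $P_\Gamma$ and~$\Delta$ are parallel to the hyperplane $E=\{\sum_i x_i=0\}$, and we orient them by a fixed orientation of~$E$.

\begin{propos}[cf.~{\cite[Proposition~2.4]{Gai16}}]\label{propos_pi}
There is a degree~$1$ mapping $\pi\colon(P_\Gamma,\partial P_\Gamma)\to(\Delta,\partial\Delta)$ such that $\pi(F_S)\subseteq D_S$ for all $S\in\CB'(\Gamma)$.
\end{propos}

\begin{proof}
Put
$$
d_i(x)=\prod_{S\in\CB'(\Gamma),\ S\ni i}\ell_S(x),\qquad
\pi(x)=\frac{(d_0(x),\ldots,d_n(x))}{d_0(x)+\cdots+d_n(x)}\,.
$$
The maximal sets~$S$ with $x\in F_S$ are pairwise separated proper subsets of~$V$. They cannot cover~$V$, because $\Gamma$ is connected. So the denominator is positive, and clearly $\pi(F_S)\subseteq D_S$. Choose relative interior points $o\in P_\Gamma$ and $b\in\Delta$. For $x\in F_S$, the sum of the coordinates indexed by~$S$ is negative both for $x-o$ and for $\pi(x)-b$. Hence $x\mapsto x-o$ and $x\mapsto\pi(x)-b$ are linearly homotopic as mappings $(P_\Gamma,\partial P_\Gamma)\to(E,E\setminus\{0\})$, and $\deg\pi=1$.
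\end{proof}

\subsection{Main result}

\begin{theorem}[Gaifullin~\cite{Gai16}]\label{theorem_main}
If the graph\/~$\Gamma$ is connected, then $\CR_{P_\Gamma}$ is a URC-manifold.
\end{theorem}

The manifold~$\CR_{P_\Gamma}$ covers every small cover of~$P_\Gamma$. Being orientable, it also covers the orientation covering of every non-orientable one. This gives the following.

\begin{cor}
If\/ $\Gamma$ is connected, then the orientable small covers of~$P_\Gamma$ and the two-fold orientation coverings of the non-orientable ones are URC-manifolds.
\end{cor}

\section{Subdivisions of cycles corresponding to trees}\label{section_subd}

Consider a finite set~$\Sigma$ in which every element~$\sigma$ carries a sign $\eps(\sigma)=\pm1$ and a singular simplex $f_\sigma\colon\Delta\to X$. The simplices~$f_\sigma$ need not be distinct.

\begin{defin}
An \textit{$S$-pairing} is an involution~$\xi$ of~$\Sigma$ such that
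$$
\eps(\xi\sigma)=-\eps(\sigma),\qquad f_{\xi\sigma}|_{D_S}=f_\sigma|_{D_S}\qquad\text{for all }\sigma\in\Sigma.
$$
A \textit{$\Gamma$-cycle} is a non-empty such set~$\Sigma$ together with $\{i\}$-pairings~$\xi_i$, $i\in V$, such that $\xi_i$ and~$\xi_j$ commute whenever $i$ and~$j$ are not adjacent in~$\Gamma$.
\end{defin}

For a $\Gamma$-cycle, the chain $\sum_\sigma\eps(\sigma)f_\sigma$ is a singular cycle, and we say that the $\Gamma$-cycle \textit{represents} its class $z\in H_n(X;\Z)$. Let $Z$ be the cell complex obtained from $\Delta\times\Sigma$ by identifying $(x,\sigma)$ with $(x,\xi_i\sigma)$ for $x\in D_i$. Its $n$-cells, oriented according to the signs~$\eps(\sigma)$, add up to a class $[Z]\in H_n(Z;\Z)$. The~$f_\sigma$ define a mapping $f\colon Z\to X$ with $f_*[Z]=z$. Since $\dim Z=n$, a class in $H_n(Z;\Z)$ is determined by its multiplicities on the $n$-cells.

\begin{propos}[cf.~{\cite[Proposition~3.2]{Gai16}}]\label{propos_subd}
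If\/ $\Gamma$ is connected, then every class $z\in H_n(X;\Z)$ is represented by a $\Gamma$-cycle.
\end{propos}

The proof consists of two lemmas. The first only records a well-known property of the barycentric subdivision.

\begin{lem}\label{lem_path}
Every class $z\in H_n(X;\Z)$ is represented by an $L$-cycle, where $L$ is the path with edges $\{0,1\},\ldots,\{n-1,n\}$.
\end{lem}

\begin{proof}
Represent~$z$ by a non-empty sum of singular simplices with coefficients~$\pm1$, and match their facets in pairs that cancel in the boundary. Let $\Sigma$ be the set of terms of the barycentric subdivision of this sum. Such a term is given by one of the original simplices and a flag of its faces $Q_0\subset\cdots\subset Q_n$. We parametrize it so that $e_i$ goes to the barycentre of~$Q_i$. Its sign is the original coefficient, reversed if this parametrization reverses the orientation.

For $i<n$, let $\xi_i$ replace~$Q_i$ by the only other face that fits into the flag. Let $\xi_n$ carry the flag $Q_0\subset\cdots\subset Q_{n-1}$ to the same flag in the facet matched with~$Q_{n-1}$. Each~$\xi_i$ is an $\{i\}$-pairing. If $j\ge i+2$, then $\xi_i$ acts inside the part $Q_0\subset\cdots\subset Q_{j-1}$ of the flag and keeps~$Q_{j-1}$, while $\xi_j$ retains this part and depends on it only through~$Q_{j-1}$. So $\xi_i$ and~$\xi_j$ commute.
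\end{proof}

Let $\Theta$ be a tree on~$V$, let $v$ be a leaf attached to a vertex~$w$, and let $u\ne v$ be another neighbour of~$w$. Replacing the edge $\{v,w\}$ by $\{v,u\}$ gives a tree~$\Theta'$. We call this move a \textit{slide}. Its inverse is also a slide.

\begin{lem}\label{lem_slide}
If $z$ is represented by a $\Theta$-cycle, then it is represented by a $\Theta'$-cycle.
\end{lem}

\begin{proof}
Cut $\Delta$ in half by the hyperplane $x_u=x_v$. Parametrize the halves by the affine mappings $\alpha_\pm\colon\Delta\to\Delta$ that fix~$e_i$ for $i\ne u,v$ and satisfy
$$
\alpha_\pm(e_u)=\tfrac12(e_u+e_v),\qquad \alpha_+(e_v)=e_v,\qquad \alpha_-(e_v)=e_u.
$$
Then $\alpha_+$ preserves the orientation, $\alpha_-$ reverses it, and
\begin{equation}\label{eq_alpha}
\begin{gathered}
\alpha_+|_{D_v}=\alpha_-|_{D_v},\qquad \alpha_+(D_u)=D_u,\qquad \alpha_-(D_u)=D_v,\\
\alpha_\pm(D_i)\subseteq D_i\quad\text{for }i\ne u,v.
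\end{gathered}
\end{equation}
Given a $\Theta$-cycle~$\Sigma$, put $\Sigma'=\Sigma\times\{+,-\}$. Assign to $(\sigma,\pm)$ the sign $\pm\eps(\sigma)$ and the simplex $f_\sigma\circ\alpha_\pm$, and define
\begin{gather*}
\xi'_v(\sigma,\pm)=(\sigma,\mp),\qquad
\xi'_u(\sigma,+)=(\xi_u\sigma,+),\qquad
\xi'_u(\sigma,-)=(\xi_v\sigma,-),\\
\xi'_i(\sigma,\pm)=(\xi_i\sigma,\pm)\quad\text{for }i\ne u,v.
\end{gather*}
By~\eqref{eq_alpha}, every~$\xi'_j$ is a $\{j\}$-pairing, and the~$\alpha_\pm$ induce a mapping $Z'\to Z$ of the associated complexes that commutes with their mappings to~$X$. It takes $[Z']$ to~$[Z]$, since each $n$-cell is covered once by its two correctly oriented halves. So $\Sigma'$ represents~$z$.

It remains to check the commutation relations. Let $i,j\notin\{u,v\}$. The involutions $\xi_i'$ and~$\xi'_v$ commute, as they act on different factors. The involutions $\xi'_i$ and~$\xi'_j$ commute whenever $\xi_i$ and~$\xi_j$ do. Finally, if $i$ is not adjacent to~$u$, then $i\ne w$, so $i$ is not adjacent to~$v$ in~$\Theta$ either. Then $\xi_i$ commutes with both $\xi_u$ and~$\xi_v$, and hence $\xi'_i$ commutes with~$\xi'_u$.
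\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_subd}]
If a tree on~$V$ is not the star with centre~$0$, then a vertex farthest from~$0$ is a leaf and can be slid one step closer to~$0$. So slides turn every tree into this star. As they are reversible, they turn~$L$ into a spanning tree~$\Theta$ of~$\Gamma$. By Lemmas~\ref{lem_path} and~\ref{lem_slide}, the class~$z$ is represented by a $\Theta$-cycle, which is in particular a $\Gamma$-cycle.
\end{proof}

\section{A construction of commuting pairings}\label{section_constr}

The \textit{$k$-fold repetition} of~$\Sigma$ is the product of~$\Sigma$ with a $k$-element set, where $(\sigma,t)$ carries the same sign and the same singular simplex as~$\sigma$.

\begin{propos}\label{propos_pairings}
Let $\Sigma$ be a $\Gamma$-cycle. For some $k\ge1$, the $k$-fold repetition of\/~$\Sigma$ has $S$-pairings~$\xi_S$, $S\in\CB'(\Gamma)$, such that $\xi_S$ and~$\xi_T$ commute whenever $S$ and~$T$ are compatible.
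\end{propos}

\begin{proof}
Start with $\xi_{\{i\}}=\xi_i$, and treat the other sets one at a time, in order of non-decreasing cardinality. Let $S$ be the next set, and let $G$ be the finite permutation group generated by the pairings~$\xi_T$ already defined. Replace~$\Sigma$ by its repetition $\Sigma\times G$, with the action $h(\sigma,t)=(h\sigma,ht)$. Each~$\xi_T$ is still a $T$-pairing and all relations persist, but now $G$ acts freely.

An earlier set~$T$ compatible with~$S$ is either contained in~$S$ or separated from~$S$. Let $A$ and~$B$ be the subgroups of~$G$ generated by the~$\xi_T$ of the first and of the second kind, respectively. Sets of different kinds are separated from each other, so $A$ commutes with~$B$ elementwise. In particular, $A$ is normal in the group $H=AB$.

Fix $i\in S$, so that $\xi_i\in A$. Choose a point~$\rho$ in every $H$-orbit, and put
\begin{equation}\label{eq_right}
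\xi_S(h\rho)=h\xi_i\rho,\qquad h\in H.
\end{equation}
This is well defined because the action is free. Clearly $\xi_S$ is an involution commuting with~$H$. It moves the point~$h\rho$ by the element $h\xi_ih^{-1}$, which reverses signs and belongs to~$A$. Every element of~$A$ preserves the restrictions $f_\sigma|_{D_S}$, since $D_S\subseteq D_T$ for $T\subseteq S$. Thus $\xi_S$ is the required $S$-pairing.
\end{proof}

\section{Proof of Theorem~\ref{theorem_main}}\label{section_proof}

Let $z\in H_n(X;\Z)$. By Proposition~\ref{propos_subd}, it is represented by a $\Gamma$-cycle~$\Sigma$. Since $z=f_*[Z]$, it is enough to realize a multiple of~$[Z]$. So we may assume that $X=Z$ and that the~$f_\sigma$ are the characteristic mappings of the $n$-cells of~$Z$.

Let $\hS$ be the $k$-fold repetition of~$\Sigma$ with the pairings~$\xi_S$ given by Proposition~\ref{propos_pairings}. Put $m=|\CB'(\Gamma)|$, and denote by $a_S\in\Z_2^m$ the basis element corresponding to the facet~$F_S$. The set
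$$
\Omega=\bigl\{(\sigma,g)\in\hS\times\Z_2^m:\ \eps(\sigma)=(-1)^{|g|}\bigr\}
$$
carries the involutions $\varphi_S(\sigma,g)=(\xi_S\sigma,\,g+a_S)$. Let $N$ be obtained from $P_\Gamma\times\Omega$ by identifying $(x,\omega)$ with $(x,\varphi_S\omega)$ for all~$S$ and all $x\in F_S$. Define
\begin{align*}
p&\colon N\to\CR_{P_\Gamma},& p[x,\sigma,g]&=[x,g],\\
\gamma&\colon N\to Z,& \gamma[x,\sigma,g]&=f_\sigma(\pi(x)).
\end{align*}
The mapping~$\gamma$ respects the identifications because $\pi(F_S)\subseteq D_S$ and $\xi_S$ is an $S$-pairing.

We check that $p$ is a finite-fold covering. Let $F_{S_1},\ldots,F_{S_r}$ be the facets containing a point $x\in P_\Gamma$, and let $U$ be the open neighbourhood of~$x$ obtained by deleting all other facets from~$P_\Gamma$. The sets~$S_j$ are pairwise compatible, so the~$\varphi_{S_j}$ commute and define an action of~$\Z_2^r$ on~$\Omega$. Each orbit projects bijectively onto a coset of $\langle a_{S_1},\ldots,a_{S_r}\rangle$ in~$\Z_2^m$. The parts of~$N$ and of~$\CR_{P_\Gamma}$ lying over~$U$ are therefore finite disjoint unions of copies of the same quotient of $U\times\Z_2^r$, indexed by the orbits and by the cosets, respectively. The mapping~$p$ takes each copy homeomorphically onto a copy, as required.

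In the induced orientation of~$N$, the cell $P_\Gamma\times\{(\sigma,g)\}$ has the sign $(-1)^{|g|}=\eps(\sigma)$. By Proposition~\ref{propos_pi}, the mapping~$\gamma$ takes it with degree~$1$ onto the corresponding oriented $n$-cell of~$Z$. Every $n$-cell of~$Z$ corresponds to $k$ elements $\sigma\in\hS$, and each of them occurs in~$\Omega$ with $2^{m-1}$ values of~$g$. Hence
$$
\gamma_*[N]=2^{m-1}k\,[Z],
$$
and the theorem is proved.\qed

\begin{remark}\label{remark_connected}
If $X$ is path-connected, the covering can be chosen connected. Indeed, the connected sum~$N'$ of the components of~$N$ realizes the same multiple of~$z$ as~$N$. Apply the theorem to the class~$[N']$, and take a component of the resulting covering that is mapped to~$N'$ with non-zero degree.
\end{remark}

\end{document}
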